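# Floer cohomology of the monotone Lagrangians associated with Fano polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oganesyan associated a monotone Lagrangian $L_P\subset\mathbb CP^{n-1}$ with every Fano Delzant polytope $P$ whose $n$ facet normals sum to zero. We prove that every $L_P$ is superheavy. When the minimal Maslov number is at least 2, we compute its quantum cohomology groups over $\mathbb F_2$, and over $\mathbb Z$ in the relatively spin case. The answer is given by the mod 2 rank of an explicit Cayley graph and is never zero. This proves Oganesyan's conjecture that a certain $L_P\subset\mathbb CP^{19}$ is neither wide nor narrow, and gives such an example already in $\mathbb CP^5$. The computation comes from a formula valid in every monotone toric manifold.

## 1. Introduction

Let $P=\{x\in\mathbb R^m:\langle a_i,x\rangle\ge -1,\ i=1,\dots,n\}$ be a Delzant polytope with $n$ facets and $\sum a_i=0$. Put
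$$\Gamma=\Big\{d\in\mathbb Z^n:\sum d_ia_i=0\Big\},\qquad |d|=\sum d_i,\qquad l=n-m-1 .$$
Let $\tilde K\subset U(1)^n$ be the subtorus with lattice $\Gamma$, and let
$$\mathcal R=\Big\{u\in\mathbb R^n:\sum d_i(u_i^2-1)=0\text{ for all }d\in\Gamma\Big\}.$$
The image $L_P\subset \mathbb CP^{n-1}$ of $\tilde K\cdot\mathcal R$ is an embedded monotone Lagrangian [Og, Theorem 1.1]. The construction goes back to Mironov, Panov and Kotelskiy [Mi, MP, Ko]. The minimal Maslov number is $N=\gcd\{|d|:d\in\Gamma\}$ (see §2).

For a monotone Lagrangian $L$ with minimal Maslov number $N\geq2$, let $QH^i(L;\mathbb F_2)$ be the degree $i$ part of its quantum cohomology with Laurent coefficients [BC]. Put $HF(L)=\bigoplus_{i=0}^{N-1}QH^i(L;\mathbb F_2)$. We call $L$ *narrow* if $HF(L)=0$, and *wide* if $\dim HF(L)=\dim H^*(L;\mathbb F_2)$.

### Previous results

The simplex gives $\mathbb RP^{n-1}$. The cube $[-1,1]^m$ gives the Clifford torus, after a unitary change of coordinates. Both are wide and superheavy [BC, CO, EP].

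Beyond these, the best result I know is [Og, Theorem 1.3]. It treats *doubled* polytopes, for which the coordinates on $\Gamma$ come in equal pairs, and assumes $N>2$. If $L_P$ is spin, it shows that the quantum cohomology vanishes when 2 is invertible, and that $L_P$ is not wide over $\mathbb Z$. It also gives a sufficient condition for vanishing over $\mathbb F_2$, discussed below. The groups are left undetermined there even for a general product of two simplices.

Biran and Cornea [BC] conjectured that monotone Lagrangians are wide or narrow. Hicks [Hi] gave a counterexample to the general statement, following an idea of Abouzaid and Auroux. Conjecture 1.11 of [Og] proposes one in $\mathbb CP^{19}$.

In other monotone toric manifolds, the extreme cases of the construction are the torus fibre, computed by Cho and Oh [CO], and the real locus, computed by Haug [Ha] and studied further in [AA, To, S1].

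### New results

**Theorem A.** *Every $L_P$, including those with $N=1$, is superheavy for the unit of $QH(\mathbb CP^{n-1};\mathbb F_2)$. In particular, $\psi(L_P)\cap L_{P'}\ne\emptyset$ for every symplectomorphism $\psi$ and any two such polytopes $P,P'$ with $n$ facets.*

For a subspace $\mathcal C\subset\mathbb F_2^{2n}$, let $g_1,\dots,g_{2n}$ be the images of the standard basis in the group $\mathcal G=\mathbb F_2^{2n}/\mathcal C$. The element $\sigma=g_1+\dots+g_{2n}$ of the group algebra $\mathbb F_2[\mathcal G]$ has square zero. Multiplication by $\sigma$ is the mod 2 adjacency matrix of a Cayley graph. Put
$$\beta(\mathcal C)=\dim(\ker\sigma/\operatorname{im}\sigma)=\#\mathcal G-2\operatorname{rank}\sigma .$$
This number also occurs in quantum coding theory [CDZ]. Define
$$\mathcal C_P=\{(d,d')\bmod 2:\ d,d'\in\Gamma,\ |d|=|d'|\},\qquad h_P=2^{2l-n}\beta(\mathcal C_P).$$

**Theorem B.** *Suppose $N\ge2$.*

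1. *$\dim QH^i(L_P;\mathbb F_2)=h_P$ for every $i\in\mathbb Z$.*
2. *$2^l\le h_P\le 4^l$, and both bounds are attained for every $l$. In particular, $L_P$ is never narrow.*
3. *Suppose $L_P$ is oriented and relatively spin, and $P$ is not the cube (up to $GL_m(\mathbb Z)$). Then $2\,QH^*(L_P)=0$ over every commutative coefficient ring. If $P$ is not a simplex either, then $QH^i(L_P;\mathbb Z)\cong(\mathbb Z/2)^{h_P/2}$ for every $i$.*

**Corollary C.**

1. *If $P$ is doubled, then $h_P=4^l$.*
2. *If $P=\Delta^{p_0-1}\times\dots\times\Delta^{p_l-1}$ and exactly $o$ of the $p_j$ are odd, then $h_P=2^{2l-\max(o-1,0)}$.*
3. *Let $P=\Delta^{p-1}\times\Delta^{q-1}$ with $p\le q$ and $\gcd(p,q)\ge2$. Then $L_P$ is wide if $p\mid q$ and $q$ is even. Otherwise it is neither wide nor narrow. The case $p=q=3$ is such an example in $\mathbb CP^5$.*
4. *Conjecture 1.11 of [Og] holds. Its Lagrangian has $\dim HF=16$ and is not wide.*

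Theorem B rests on a more general formula. Let $Y$ be the monotone toric manifold with polytope $Q=\{x\in\mathbb R^s:\langle b_i,x\rangle\ge-1\}$, torus $G=\mathbb R^s/\mathbb Z^s$, moment map $\mu:Y\to Q$ and real locus $Y_{\mathbb R}$. Let $K\subset G$ be an $l$-dimensional subtorus acting freely on $Z=\mu^{-1}(\mathfrak k^\perp)$, and set
$$L=K\cdot(Y_{\mathbb R}\cap Z).$$
Choose integral coordinates with $s=m+l$ and $\mathfrak k=0\times\mathbb R^l$. Write $b_i=(a_i,c_i)$, and put
$$V(w)=\sum_i w^{a_i},\qquad e_j(w)=\sum_i c_{ij}w^{a_i}\quad(1\le j\le l).$$

**Theorem D.** *If $L$ has minimal Maslov number at least 2, then $HF(L)$ is isomorphic, as a vector space, to the homology of multiplication by*
$$\Omega=V(w)+V(w')+\sum_{j=1}^l e_j(w)^2\,\theta_j$$
*on the algebra*
$$\mathcal A=\mathbb F_2[w_1^{\pm1},\dots,w_m^{\pm1},w_1'^{\pm1},\dots,w_m'^{\pm1},\theta_1,\dots,\theta_l]\big/(w_\alpha^2+w_\alpha'^2,\ \theta_j^2).$$

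The case $m=0$ is the torus fibre and the case $l=0$ is the real locus. We do not determine the ring structure of $HF(L)$.

### Two corrections to [Og]

Our results contradict two groups of assertions in [Og]. In both cases the problem can be seen independently of our theorems.

First, the hypothesis of the mod 2 vanishing criterion in [Og, Theorem 1.3] is never satisfied. As shown there, it is equivalent to $\alpha^{2k}\neq0$, where $\alpha\in H^1(\mathcal R/\pm1;\mathbb F_2)$ is the real hyperplane class and $k$ is the integer called $m(Q)$. By the definition of $k$, the submanifold $\mathcal R/\pm1\subset\mathbb RP^{n-1}$ misses a linear subspace of codimension $2k$. Hence $\alpha^{2k}=0$. The Lagrangians declared narrow by this criterion in [Og, Theorems 1.5, 1.6] have $h_P=64$ and $h_P=256$, by Corollary C(1).

Second, [Og, Theorem 1.4] asserts that $L_P$ is wide for $P=\Delta^{p-1}\times\Delta^{p-1}$ with $p\geq3$ odd. The total mod 2 Betti number is $4p-2$ (see §6), whereas 2-periodicity forces $p\mid\dim HF(L_P)$.

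## 2. Geometry of $L$ and proof of Theorem A

In the setting of Theorem D, with $Q$ having $n$ facets, Delzant's construction gives
$$Y=\{z\in\mathbb C^n: |z_i|^2=1+\langle b_i,x\rangle\text{ for some }x\in Q\}/K_0 ,$$
where $K_0=\ker(U(1)^n\to G)$ and $\mu[z]=x$. We use the reduction of the standard symplectic form. The real locus is the image of the real vectors. Since $L$ is the preimage in $Z$ of the real locus of the toric manifold $Z/K$, it is a closed connected embedded Lagrangian.

Define $\Gamma,\tilde K,\mathcal R$ from the $a_i$ as in §1. The preimage of $L$ in the level set is $\tilde L=\tilde K\cdot\mathcal R$. If $k\in\tilde K$ carries a point of $\mathcal R$ to a real vector, then $k^2$ fixes that point, so $k^2=1$ by freeness. Hence
$$\kappa:\tilde L\to\tilde K,\qquad \kappa(ku)=k^2,$$
is well defined. Lift a disc $v$ with boundary on $L$ to the level set, and let $d(v)\in\pi_1(\tilde K)=\Gamma$ be the class of $\kappa$ along its boundary. Then
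$$\omega(v)=\tfrac\pi2|d(v)|,\qquad \operatorname{Mas}(v)=|d(v)|. \tag{1}$$

Indeed, lifting preserves area and Maslov index [S2, §3]. For $k=(e^{i\vartheta_j})_j$, the Liouville form restricts on $\tilde L$ to $\frac12\sum u_j^2d\vartheta_j=\frac12\sum d\vartheta_j$. The tangent space at $ku$ is $k(T_u\mathcal R\oplus i(T_u\mathcal R)^\perp)$, whose squared determinant is $\pm\prod k_j^2$. This proves (1).

For $P$ as in §1, take $Y=\mathbb CP^{n-1}$ and $K=\tilde K/U(1)$. Freeness is the Delzant condition on $P$, and $L=L_P$. Here $\mathcal R$ is connected, because every inequality defines a facet. So every $d\in\Gamma$ occurs as some $d(v)$, and $N=\gcd|d|$. In particular $N\mid n$.

**Proof of Theorem A.** Let $\zeta$ be the Entov–Polterovich functional of the unit of $QH(\mathbb CP^{n-1};\mathbb F_2)$. A closed set $A$ is superheavy if $\zeta(H)\le\max_AH$ for all smooth $H$. We use these facts from [EP]:

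- $\zeta$ is monotone and commutes with adding constants.
- $\zeta(F+F')\le\zeta(F)+\zeta(F')$ if $\{F,F'\}=0$.
- $\mathbb RP^{n-1}$ and the Clifford torus are superheavy.
- Any two superheavy sets meet, and symplectomorphisms preserve superheaviness.

Choose a smooth $K$-invariant function $F\ge0$ with zero set $K\cdot\mathbb RP^{n-1}$. Let $F'$ be the squared norm of the moment map $\mu|_{\mathfrak k}$. Its zero set $Z$ contains the Clifford torus. We have $\{F,F'\}=0$, so $\zeta(c(F+F'))\le\zeta(cF)+\zeta(cF')\le0$ for all $c>0$.

The zero set of $F+F'$ is $(K\cdot\mathbb RP^{n-1})\cap Z=L_P$. Given $H$ and $\varepsilon>0$, compactness gives $c$ with $H\le\max_{L_P}H+\varepsilon+c(F+F')$. Therefore $\zeta(H)\le\max_{L_P}H+\varepsilon$. ∎

## 3. A lemma on factorizations

Let $R$ be a commutative ring of characteristic 2 and let $f\in R$. A *factorization* of $f$ is an $R$-module $E$ with an endomorphism $D$ such that $D^2=f$. It is *free* if $E$ is free of finite rank. Tensor products and Hom modules of two factorizations of $f$ carry square-zero differentials.

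Suppose that $E=E_0\oplus\dots\oplus E_c$ and $D=D_0+D_1+\cdots$, with $D_\nu E_j\subset E_{j+\nu-1}$. Then
$$D_0^2=0,\qquad D_0D_1+D_1D_0=0,\qquad D_1^2+D_0D_2+D_2D_0=f .$$
If the homology $M$ of $(E,D_0)$ is concentrated in degree 0, then $D_1$ induces an endomorphism $\delta$ of $M$ with $\delta^2=f$. We then say that $E$ *resolves* $(M,\delta)$, with length $c$.

**Lemma 1.** *Suppose $E$ resolves $(M,\delta)$, with length $c$.*

(a) *For every free factorization $F$ of $f$, the projection $E\otimes_RF\to M\otimes_RF$ is a quasi-isomorphism.*

(b) *Suppose $E$ is free and $M\cong R/I$, where $I$ is a prime ideal containing $f$ and generated by a regular sequence of length $c$. Then the dual $E^\vee$ resolves $(R/I,0)$.*

*Proof.* (a) The projection $E\to M$ intertwines $D$ and $\delta$. Its kernel $E'$ is $D_0$-acyclic, and so is $E'\otimes F$. The total differential on $E'\otimes F$ is $D_0\otimes1$ plus terms that do not lower the degree. So the lowest component of a cycle is a $D_0$-cycle, hence a $D_0$-boundary. Subtracting the corresponding total boundary raises the lowest degree. After finitely many steps the cycle becomes zero.

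(b) Put $E_j^\vee$ in degree $c-j$. The dual operators have the required degrees. The $D_0^\vee$-homology is $\operatorname{Ext}_R^*(R/I,R)$, which is $R/I$ placed in degree 0. The induced endomorphism is an element of the domain $R/I$ with square $f=0$, so it vanishes. ∎

## 4. Proof of Theorem D

Work over $\Bbbk=\overline{\mathbb F}_2$, which does not change dimensions. We pass to $\mathbb Y=Y^-\times Y$ so that disc counts cancel, a device used in [AA, To, S1].

### 4.1. Results used

Let $\Delta\subset\mathbb Y$ be the diagonal. Let $T=\mu^{-1}(0)$, identified with $G$ by a real base point, and let $\mathbb T=T\times T$. Write
$$R=\Bbbk[H_1(\mathbb T)]=\Bbbk[z^{\pm1},y^{\pm1},z'^{\pm1},y'^{\pm1}].$$
For $b=(a,c)$, the monomial $z^ay^c$ denotes the class $(0,b)$, and $z'^ay'^c$ denotes $(-b,0)$. By [CO], the disc potential of $\mathbb T$ is
$$f=W(z,y)+W(z',y'),\qquad W(z,y)=\sum_iz^{a_i}y^{c_i}.$$

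Let $\mathcal F$ be the ungraded monotone Fukaya category of $\mathbb Y$ with disc count zero [Sh, AC, S1]. Its objects are monotone Lagrangians of minimal Maslov number at least 2, not necessarily orientable, with rank one local systems. It contains the following objects:

- $L\times L$, whose disc count is twice that of $L$;
- $\Delta$, because spheres of Chern number one miss a generic point of $Y$;
- $\mathbb T_\rho$, the torus with a local system $\rho$ satisfying $f(\rho)=0$.

We use four known results.

**(F1) Folding** [WW]. $HF(L)\otimes\Bbbk\cong HF(\Delta,L\times L)$.

**(F2) The localized mirror functor** [CHL; AC and S1 for the ungraded case]. Let $\mathbf T$ be $\mathbb T$ with its tautological local system over $R$. Then $\Phi(A)=CF(\mathbf T,A)$ defines a cohomologically unital $A_\infty$-functor from $\mathcal F$ to free factorizations of $f$. Its linear term is the Floer product. Up to homotopy equivalence, $\Phi(A)$ is independent of Floer data.

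**(F3) Generation** [EL, Corollary 1.3.1; see also S1]. Over an algebraically closed field of any characteristic, the monotone Fukaya category of oriented Lagrangians in a toric Fano manifold is split-generated by the monotone fibre with rank one local systems. In particular, the objects $\mathbb T_\rho$ split-generate $\Delta$.

**(F4) Clean intersections** [Po]. Perturb a clean intersection $\Sigma$ by a Hamiltonian $\varepsilon\phi$, with $\phi|_\Sigma$ Morse and $\varepsilon$ small. The Floer generators correspond to the critical points of $\phi|_\Sigma$. Floer and continuation strips of energy $O(\varepsilon)$ stay near one component of $\Sigma$. The resulting local Floer complex is continuation-equivalent to the Morse complex. The proof identifies trajectories, so it applies with local coefficients.

### 4.2. The mirror of a clean intersection

**Lemma 2.** *Suppose $A\in\mathcal F$ meets $\mathbb T$ cleanly in a union $\Sigma$ of translates of a $c$-dimensional subtorus. Suppose a finite group $\Pi\subset G\times G$ preserves the submanifold $A$ and permutes the components of $\Sigma$ transitively. Let $\tilde\Sigma\subset\mathbb R^{2s}$ be the preimage of $\Sigma$ in the universal cover of $\mathbb T$.*

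*For suitable Floer data, $\Phi(A)$ resolves some $(M,\delta)$ with length $c$, where $M=H_0(\tilde\Sigma)$ with coefficients in the local system of $A$. If this local system is trivial, then $\delta$ commutes with all translations of $\mathbb R^{2s}$ that cover elements of $\Pi$.*

*Proof.* *Step 1: area and index.* Consider smooth strips $v$ with boundary on $\mathbb T$ and $A$ and with ends in $\Sigma$. Let $\nu(v)$ be the Maslov–Viterbo index, in the Robbin–Salamon normalization. It is additive and vanishes on strips contained in $\Sigma$. It is an integer, since all components of $\Sigma$ have the same dimension. We claim that $\omega(v)=\frac\pi2\nu(v)$.

Two strips joining the same pair of components glue to an annulus. Since $\mathbb Y$ is simply connected, we can cap one boundary circle. The area and index of the annulus are then differences of those of a disc on $A$ and a disc on $\mathbb T$. Both Lagrangians are monotone with the constant $\pi/2$ of $\mathbb Y$. Thus $\omega(v)-\frac\pi2\nu(v)$ depends only on the pair of components. Call it $\eta(\Sigma',\Sigma'')$.

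The function $\eta$ is additive and $\Pi$-invariant. So $g\mapsto\eta(\Sigma',g\Sigma')$ is a homomorphism from a finite group to $\mathbb R$, and hence zero. The claim follows by transitivity.

*Step 2: the resolution.* The group $\Pi$ acts freely on $\Sigma$, so we may take $\phi$ in (F4) to be $\Pi$-invariant. Use generic almost complex structures $J$ close to the toric one. Grade the generators by Morse index $\operatorname{ind}$, with the sign of the perturbation chosen so that the local differential lowers it.

A Floer strip with input $p$ and output $q$ has Fredholm index $\nu+\operatorname{ind}p-\operatorname{ind}q$. By Step 1 its energy is $\frac\pi2\nu+O(\varepsilon)$. Hence $\nu\ge0$, and the differential is $\sum_{\nu\geq0} D_\nu$, where $D_\nu$ has degree $\nu-1$.

The term $D_0$ is the local Floer differential. By (F4), its homology is that of $\tilde\Sigma$. This is concentrated in degree zero, because $\tilde\Sigma$ is a disjoint union of affine spaces.

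*Step 3: symmetry.* Let the local system be trivial, so that the complex is defined over $\mathbb F_2$. Let $\tilde g$ be a translation covering $g\in\Pi$. It gives an $R$-linear isomorphism from the complex for $J$ to the complex for $g_*J$, translating the lifted generators. Compose this with the continuation map back to $J$, keeping $\phi$ fixed.

Continuation strips obey the same index and energy formulas. So the composite is $\psi=\psi_0+\psi_1+\cdots$, where $\psi_\nu$ raises the degree by $\nu$. The degree zero part of the continuation map is the local continuation map. It preserves the summand belonging to each component of $\tilde\Sigma$ and is an isomorphism on its homology. That homology is one-dimensional over $\mathbb F_2$, so there is only one such isomorphism. Hence $\psi_0$ induces translation by $\tilde g$ on $M$.

The degree zero part of $D\psi=\psi D$ reads
$$D_1\psi_0+\psi_0D_1=D_0\psi_1+\psi_1D_0 .$$
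So $\delta$ commutes with $\tilde g$. ∎

The next lemma is a form of toric homological mirror symmetry (compare [CHL, EL, S1]). We include a proof because $B$ may be non-orientable.

**Lemma 3.** *For every $B\in\mathcal F$, we have $HF(\Delta,B)\cong H(\Phi(\Delta)^\vee\otimes_R\Phi(B))$.*

*Proof.* Consider the objects $A$ for which
$$\Phi:HF(A,B)\to H\operatorname{Hom}_R(\Phi A,\Phi B)$$
is an isomorphism. This class is closed under cones and summands. By (F3), it suffices to treat $A=\mathbb T_\rho$.

Let $\mathfrak m\subset R$ be the maximal ideal of $\rho$, so that $\Phi(B)/\mathfrak m=CF(A,B)$. Reducing modulo $\mathfrak m$ and evaluating on the unit of $HF(A,A)$ gives a left inverse of the displayed map. So that map is injective.

By Lemma 2 with $\Pi$ trivial, $\Phi(A)$ resolves $R/\mathfrak m$ with length $2s$. By Lemma 1, the target of the map is isomorphic to $H(\Phi(B)/\mathfrak m)=HF(A,B)$. Source and target have the same finite dimension, so the map is bijective. ∎

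### 4.3. The computation

The diagonal meets $\mathbb T$ cleanly in the diagonal torus. By Lemmas 2 and 1(b), $\Phi(\Delta)^\vee$ resolves $(R/I,0)$, where $I=(z_\alpha+z_\alpha',\,y_j+y_j')$.

In action-angle coordinates on the open orbit, $L$ is defined by the conditions that $\mu\in\mathfrak k^\perp$ and that the angle lies in $(\frac12\mathbb Z^m/\mathbb Z^m)\times K$. So $L\cap T=(\frac12\mathbb Z^m/\mathbb Z^m)\times K$, and the intersection is clean.

Apply Lemma 2 to $L\times L$, with $\Pi$ the 2-torsion subgroup of $G\times G$. The components of $\tilde\Sigma$ are indexed by $\frac12\mathbb Z^{2m}$. Thus
$$M=\Bbbk[w^{\pm1},w'^{\pm1}],\qquad z_\alpha=w_\alpha^2,\quad z_\alpha'=w_\alpha'^2,\quad y_j=y_j'=1 .$$
The lifts of elements of $\Pi$ give multiplication by all monomials in $w,w'$. Hence $\delta$ is multiplication by a Laurent polynomial. Since $\delta^2=f=(V(w)+V(w'))^2$ on $M$, and square roots in a domain of characteristic 2 are unique,
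$$\delta=V(w)+V(w').$$
(The matrix found for $\mathbb RP^2$ by counting strips in [AC] is exactly multiplication by $V(w)$.)

We now use the Koszul factorization of the diagonal, as in [Dy]. Write
$$f=\sum_\alpha(z_\alpha+z_\alpha')A_\alpha+\sum_j(y_j+y_j')B_j .$$
Differentiating gives $B_j\equiv\partial W/\partial y_j \pmod I$. Let $E$ be the exterior algebra over $R$ on $\xi_1,\dots,\xi_m,\theta_1,\dots,\theta_l$, with operator
$$\sum_\alpha\big((z_\alpha+z_\alpha')\partial_{\xi_\alpha}+A_\alpha\xi_\alpha\big)+\sum_j\big((y_j+y_j')\partial_{\theta_j}+B_j\theta_j\big).$$
It is a free factorization of $f$ resolving $(R/I,0)$. By (F1), Lemma 3 and three applications of Lemma 1(a),
$$HF(L)\otimes\Bbbk\cong H\big(R/I\otimes\Phi(L\times L)\big)\cong H\big(E\otimes\Phi(L\times L)\big)\cong H(E\otimes_RM).$$

The differential on $E\otimes_RM$ is
$$\sum_\alpha(w_\alpha^2+w_\alpha'^2)\partial_{\xi_\alpha}+\Big(\delta+\sum_jB_j\theta_j\Big)+\sum_\alpha A_\alpha\xi_\alpha .$$
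Grade by the degree in $\xi$. The elements $w_\alpha^2+w_\alpha'^2$ form a regular sequence. Modulo these elements, $B_j=\sum_ic_{ij}w^{2a_i}=e_j(w)^2$. So $E\otimes_RM$ resolves $(\mathcal A\otimes\Bbbk,\Omega)$ as a factorization of $0$. Lemma 1(a), with $F$ of rank one and zero differential, completes the proof of Theorem D. ∎

## 5. Proof of Theorem B(1) and B(2)

### 5.1. The formula

Let $O=\mathbb F_2[z_1^{\pm1},\dots,z_m^{\pm1}]$. Regard $\mathbb F_2[w^{\pm1}]$ as a free $O$-module through $z_\alpha=w_\alpha^2$. Put
$$\mathcal E=\mathbb F_2[w^{\pm1}]\otimes_O\mathbb F_2[w'^{\pm1}],$$
with differential $V(w)+V(w')$. Theorem D says that $HF(L_P)$ is the homology of $\mathcal E$ tensored over $O$ with the Koszul complex of $e_1(z),\dots,e_l(z)$.

Let $D$ be the matrix over $O$ of multiplication by $V(w)$. Differentiating $D^2=V(z)$ shows that $(z_\alpha\partial_{z_\alpha}D)\otimes1$ is an $O$-linear null-homotopy on $\mathcal E$ of
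$$z_\alpha\partial_{z_\alpha}V(z)=\sum_ia_{i\alpha}z^{a_i}.$$
The cone of a null-homotopic map splits. So adding these $m$ elements to the Koszul complex multiplies the dimension of the homology by $2^m$.

Let $S=\mathbb F_2[X_1^{\pm1},\dots,X_n^{\pm1}]$ map to $O$ by $X_i\mapsto z^{a_i}$. Let $\mathbb Z^n_0=\{d\in\mathbb Z^n:|d|=0\}$. The enlarged Koszul complex comes from the $n-1$ components of $\sum_ib_iX_i$. For $Y=\mathbb CP^{n-1}$, their coefficient vectors form a basis of $\mathbb Z^n_0$. So their Koszul complex is a free resolution of $S/(X_i-X_j)_{i,j}$.

Up to $S$-linear homotopy equivalence, we may replace it by any other free resolution. Take the Koszul complex of the elements $X^d-1$, where $d$ runs through a basis of $\mathbb Z_0^n$ extending a basis of the rank $l$ summand $\Gamma\cap\mathbb Z_0^n$. The first $l$ of these elements vanish in $O$. The other $m$ become $z^v-1$, for $v$ in a basis of a finite index sublattice of $\mathbb Z^m$, so they form a regular sequence in $O$. As $\mathcal E$ is $O$-free, Lemma 1(a) gives
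$$2^m\dim HF(L_P)=2^l\dim H(\bar{\mathcal E}),\qquad \bar{\mathcal E}=\mathcal E/(z^{a_i}-z^{a_j})_{i,j}. \tag{2}$$

Write $x_i=w^{a_i}$ and $x_i'=w'^{a_i}$. The algebra $\bar{\mathcal E}$ is generated by these units, subject to $x^d=x'^d=1$ for $d\in\Gamma$ and to the equality of all the squares $x_i^2$, $x_i'^2$. Its differential is $\sum(x_i+x_i')$.

Adjoin a square root $t$ of the common square. This is a free extension of rank two, so it doubles the homology. Put $g_i=x_i/t$ and $g_{n+i}=x_i'/t$. The new algebra is the group algebra of the abelian group with generators $t,g_1,\dots,g_{2n}$ and relations
$$g_i^2=1,\qquad t^{|d|-|d'|}g^{(d,d')}=1\quad(d,d'\in\Gamma).$$
The $g_i$ generate the subgroup $\mathbb F_2^{2n}/\mathcal C_P$, which has index $N$. The differential is $t\sigma$, and $t$ is a unit. Hence $2\dim H(\bar{\mathcal E})=N\beta(\mathcal C_P)$. By (2),
$$\dim HF(L_P)=2^{l-m-1}N\beta(\mathcal C_P)=Nh_P .$$

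The groups $QH^i(L_P;\mathbb F_2)$ are $N$-periodic. They are also 2-periodic, because the hyperplane class acts invertibly [BC]. If $N$ is odd, they therefore all have the same dimension. If $N$ is even, then $\dim L_P=n-1$ is odd, so $\chi(L_P)=0$, and the even and odd groups again have the same dimension. This proves B(1).

### 5.2. The bounds

Let $\Lambda=\mathbb K[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$, over a field $\mathbb K$ of characteristic 2, with maximal ideal $\mathfrak n$. Every element of $\mathfrak n$ has square zero. So any lifts of a basis of $\mathfrak n/\mathfrak n^2$ can serve as coordinates $t_i$.

**Lemma 4.** *Let $\sigma\in\mathfrak n^2$, and suppose its quadratic part has rank $2r$ as an alternating form. Then*
$$2^{\lceil k/2\rceil}\le\dim H(\Lambda,\sigma)\le2^{k-r}.$$

*Proof.* If $r>0$, reorder the variables so that $\sigma=ut_1t_2+At_1+Bt_2+C$, where $u,A,B,C$ involve only $t_3,\dots,t_k$ and $u$ is a unit. Then
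$$\sigma=(ut_1+B)(t_2+A/u)+(C+AB/u).$$
In the resulting coordinates, $(\Lambda,\sigma)$ is a tensor product. One factor is the two-variable complex with differential $t_1t_2$, whose homology has dimension 2. The other has $k-2$ variables and quadratic rank $2r-2$.

Induction gives the upper bound. It also gives equality when $k-2r\le1$, since $\mathfrak n^2=0$ in at most one variable.

For the lower bound, work over $\mathbb K(\lambda)$ and replace $\sigma$ by $\sigma+\lambda(t_1t_2+t_3t_4+\cdots)$. The rank of multiplication cannot decrease, so the homology cannot grow. The new quadratic part has maximal rank, so the new homology has dimension $2^{\lceil k/2\rceil}$. ∎

Now suppose $\mathcal C\subset\mathbb F_2^{2n}$ contains $\mathbf 1=(1,\dots,1)$. A basis $v^1,\dots,v^k$ of $\mathcal C^\perp$ identifies $\mathbb F_2[\mathcal G]$ with $\Lambda$, through $g_i=\prod_\alpha(1+v_i^\alpha t_\alpha)$. The constant term of $\sigma$ is $2n=0$. Its linear coefficients are $v^\alpha\cdot\mathbf 1=0$. Its quadratic coefficients are the dot products $v^\alpha\cdot v^{\alpha'}$. Thus $\sigma\in\mathfrak n^2$, and its quadratic part has corank $\dim(\mathcal C\cap\mathcal C^\perp)$.

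The space $\mathcal C_P$ contains $\mathbf 1$. It is the reduction of a saturated lattice of rank $2l+1$, so $\dim\mathcal C_P=2l+1$ and $k=2m+1$. With $\gamma=\dim(\mathcal C_P\cap\mathcal C_P^\perp)\le2l+1$, Lemma 4 gives
$$2^l\le h_P\le2^{\,l+(\gamma-1)/2}\le4^l. \tag{3}$$
By Corollary C(2), proved next, the products $(\Delta^2)^{l+1}$ and $(\Delta^3)^{l+1}$ attain the two bounds. This proves B(2).

## 6. Proof of Corollary C

**Lemma 5.** *Suppose $\mathbf 1\in\mathcal C$ and two coordinates agree on $\mathcal C$. Let $\bar{\mathcal C}$ be obtained by deleting both. Then $\beta(\mathcal C)=2\beta(\bar{\mathcal C})$, with $\beta=1$ in length zero.*

*Proof.* Say these are the first two coordinates, and put $\tau=g_1g_2$. Then $\mathcal G=\langle g_1\rangle\times\mathcal G_1$, where $\mathcal G_1=\langle\tau,g_3,g_4,\dots\rangle$. The quotient $\mathcal G_1/\langle\tau\rangle$ is the group $\bar{\mathcal G}$ of $\bar{\mathcal C}$.

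If $\tau=1$, then $\sigma=\bar\sigma$, and the factor $\langle g_1\rangle$ doubles the homology. Otherwise split $\mathcal G_1=\langle\tau\rangle\times\bar{\mathcal G}$. Then
$$\sigma=(1+\tau)(g_1+B)+\bar\sigma$$
for some $B\in\mathbb F_2[\bar{\mathcal G}]$. Since $\sigma,\bar\sigma\in\mathfrak n^2$, we have $g_1+B\in\mathfrak n$. So $1+\tau$ and $g_1+B$ complete the coordinates of $\mathbb F_2[\bar{\mathcal G}]$ to coordinates of $\mathbb F_2[\mathcal G]$. The Künneth formula gives the factor 2. ∎

**Part 1.** All coordinates of $\mathcal C_P$ can be deleted in pairs. So $\beta(\mathcal C_P)=2^n$ and $h_P=4^l$.

**Part 2.** Here $\Gamma$ consists of the vectors that are constant on blocks of sizes $p_0,\dots,p_l$, and $N=\gcd(p_j)$. The case $o=0$ is Part 1. If $o\ge1$, then $N$ is odd, and deleting pairs within blocks leaves the subspace of all even weight vectors in $\mathbb F_2^{2o}$. For this subspace, $\mathcal G=\mathbb Z/2$ and $\sigma=0$, so $\beta=2$. Hence $\beta(\mathcal C_P)=2^{n-o+1}$, as required.

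**Part 3.** The manifold $L_P$ is a circle bundle over $\mathbb RP^{p-1}\times\mathbb RP^{q-1}$, namely the restriction of the circle bundle of $\mathcal O(1,-1)$. Its mod 2 Euler class is $x^2+y^2$. The Gysin sequence gives
$$\dim H^*(L_P;\mathbb F_2)=2\dim\mathbb F_2[x,y]/(x^p,y^q,x^2+y^2).$$
Put $y=x+\epsilon$, so that $\epsilon^2=0$ and $y^q=x^q+qx^{q-1}\epsilon$. The total Betti number is therefore $4p-2$ if $p=q$ is odd, and $4p$ otherwise.

By Part 2, $\dim HF(L_P)$ is $2\gcd(p,q)$ if $p$ and $q$ are both odd, and $4\gcd(p,q)$ otherwise. The two dimensions agree exactly when $p\mid q$ and $q$ is even.

**Part 4.** In the conjecture $n=20$ and $\mathcal R\cong S^3\times S^6\times S^8$. The defining quadrics [Og, proof of Theorem 1.10] give the following basis of $\Gamma$, where exponents denote repetition:
$$d^1=(1,1^3,0^7,0^9),\quad d^2=(1,0^3,1^7,0^9),\quad d^3=(-1,0^3,0^7,1^9).$$
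The coordinate sums are $4,8,8$, so $N=4$ and $l=2$.

Since $|d^2-2d^1|=|d^3-2d^1|=0$, the five-dimensional space $\mathcal C_P$ contains $(d^2,0),(d^3,0),(0,d^2),(0,d^3)$ modulo 2. We have $d^2\cdot d^2\equiv d^3\cdot d^3\equiv0$ and $d^2\cdot d^3\equiv1$. So these four vectors span a nondegenerate subspace, and $\gamma\le1$. By (3), $h_P=4$, and $\dim HF(L_P)=16$.

The universal cover of $L_P$ is the 2-connected space $\mathcal R\times\mathfrak k$. Its deck group is $\Gamma/2\mathbb Z\mathbf 1\cong\mathbb Z/2\times\mathbb Z^2$. The mod 2 cohomology of this group injects into that of $L_P$ in degrees at most 3, where it has dimensions $1,3,4,4$. Poincaré duality in dimension 19 gives $\dim H^*(L_P;\mathbb F_2)\ge24>16$. ∎

## 7. Proof of Theorem B(3)

*Step 1: some $-a_i$ is not a facet normal.* Suppose the set of normals is centrally symmetric. Choose coordinates in which the normals at one vertex are the standard basis vectors. That vertex is $(-1,\dots,-1)$, so every other normal has coordinate sum at most 0.

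Let $a$ be a normal that is not plus or minus a basis vector. Applying this inequality to $a$ and $-a$ shows that $a$ has coordinate sum 0. Expressing $a$ in the basis then gives $d\in\Gamma$ with $|d|=1$, contrary to $N\ge2$. So $P$ is the cube, which is excluded. Fix $i$ such that $-a_i$ is not a normal.

*Step 2: the unit is killed by 2.* We allow any commutative coefficient ring and any rank one local system. Each component $\kappa_j$ of $\kappa$ is homogeneous of degree 2 under the diagonal circle. It therefore defines a nowhere vanishing section of $\mathcal O(2)|_{L_P}$.

Extend $\kappa_i$ to a smooth section over $\mathbb CP^{n-1}$ transverse to zero. Its zero set $\Xi$ is disjoint from $L_P$ and dual to $2H$, where $H$ is the hyperplane class. For every disc $v$ with boundary on $L_P$, we have $v\cdot\Xi=d_i(v)$.

We use the divisor argument of Auroux, Kontsevich and Seidel [Au, Lemma 6.7]. In the pearl complex, the action of $[\Xi]$ on the unit has no classical term, because $\Xi\cap L_P=\emptyset$. For degree reasons, the only other term counts Maslov 2 discs $v$ through a generic point of $L_P$, each with a weight divisible by $v\cdot\Xi$.

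Choose that point with all coordinates nonzero. Suppose first that $v$ is holomorphic for the standard complex structure. The $j$-th coordinate is a nonzero holomorphic section of $v^*\mathcal O(1)$. Its boundary values lie in the real line bundle $\mathbb R\sqrt{\kappa_j}$, of Maslov index $d_j(v)$. Hence $d_j(v)\ge0$ for all $j$.

Since $|d(v)|=2$, the vector $d(v)$ is a relation of the form $a_j+a_k=0$. By the choice of $i$, we get $d_i(v)=0$. These discs have minimal area, so Gromov compactness gives the same conclusion for nearby generic almost complex structures.

Thus $2H$ annihilates the unit. As $H$ acts invertibly, $2\,QH^*(L_P)=0$.

*Step 3: the integral groups.* Suppose $P$ is not a simplex, so $l\ge1$. Choose a circle in $K\subset PU(n)$. The map $\kappa$ descends to a map $L_P\to K$, so some class $\varphi\in H^1(L_P;\mathbb Z)$ is nonzero on the orbits of this circle. Let $U^k$ be $QH^k(L_P)$ over $\mathbb Z[t^{\pm1}]$, with the local system $t^\varphi$. It is a finitely generated module, and it is 2-periodic in $k$.

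We use [To, Theorem 1.7]: if a Hamiltonian loop preserves a monotone Lagrangian with a local system, then its Seidel element acts on the unit, up to sign, by the holonomy along an orbit. The $n$-fold iterate of our circle is contractible in $PU(n)$, so its Seidel element is 1. Its holonomy is a nontrivial power of $t$. Hence the twisted quantum cohomology over $\mathbb F_2(t)$ vanishes.

By Step 2 and the Bockstein sequence, $U^k$ injects into the corresponding group over $\mathbb F_2[t^{\pm1}]$. That group is a finitely generated torsion module, so $U^k$ is finite.

Let $r_k$ be the common order of the kernel and cokernel of $t-1$ on $U^k$. The long exact sequence for $t-1$ shows that $QH^k(L_P;\mathbb Z)$ has order $r_kr_{k+1}$. This is independent of $k$, because $r_{k+2}=r_k$. By Step 2, all these groups are therefore isomorphic to one group $(\mathbb Z/2)^e$. The universal coefficient theorem and B(1) give $2e=h_P$. ∎
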